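\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Diffusive Hamilton-Jacobi equations]{A short proof of sharp decay and vanishing viscosity\\ for diffusive Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Benachour, Ben-Artzi and Lauren\c{c}ot on the equation $\partial_t v_\eps-\eps\Delta v_\eps+H(|\nabla v_\eps|)=0$, with $H$ superlinear or sublinear and with continuous initial data that are bounded or nonnegative. The gradient estimate comes from comparing the values of a solution at two points, and the control in time from comparing it with cones. Neither step differentiates the equation or regularizes the Hamiltonian. Convergence as $\eps\to0$ requires no upper bound on the growth of $H$, and the constant in the sublinear case is improved.
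\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This note gives a simpler proof of the two main theorems of Benachour, Ben-Artzi and Lauren\c{c}ot \cite{BBL}. They concern the Hamilton-Jacobi equation
\begin{equation}\label{HJ}
\partial_t v+H(|\nabla v|)=0\quad\text{in }Q=\R^N\times(0,\infty),\qquad v(\cdot,0)=\varphi,
\end{equation}
and its viscous approximation
\begin{equation}\label{HJV}
\partial_t v_\eps-\eps\Delta v_\eps+H(|\nabla v_\eps|)=0\quad\text{in }Q,\qquad v_\eps(\cdot,0)=\varphi,
\end{equation}
where $0<\eps\le1$. The theorems say that $v_\eps$ converges to the viscosity solution of \eqref{HJ} even when $\varphi$ is merely continuous, and they give decay rates for the derivatives of the limit.

The proof in \cite{BBL} smooths $H$ and $\varphi$ and applies Bernstein's method twice, first to $\nabla v_\eps$ and then to $\partial_t v_\eps$. After the regularizations are removed, a separate argument identifies the initial value of the limit. Here two applications of the maximum principle to the given solution replace these steps. The first (Lemma~\ref{twopoint}) yields the gradient bound with its sharp constant for superlinear $H$, and covers sublinear $H$ as well. It is a very simple instance of the weak Bernstein method of Barles \cite{Ba91,Ba17}. The second (Lemma~\ref{cones}) yields at once the bound on $v_\eps$, equicontinuity in time, the initial condition, and the Lipschitz continuity in time of the limit. No estimate of $\partial_t v_\eps$ is needed.

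Throughout we assume that
\begin{equation}\label{H1}
H\in C([0,\infty)),\qquad H\ge0,\qquad H(0)=0,
\end{equation}
and that $H$ satisfies the following condition of \cite{BBL} for some $p\in(0,1)\cup(1,\infty)$.

\begin{defn}\label{pcond}
The \textbf{$p$-condition} holds if there are constants $a,b,\gamma>0$ and smooth functions $\Phi_\eta$ on $[0,\infty)$ such that $\Phi_\eta(r^2)\to H(r)$ locally uniformly as $\eta\to0$ and, for all small $\eta>0$,
\[
\sgn(p-1)\,\bigl(2r\Phi_\eta'(r)-\Phi_\eta(r)\bigr)\ge a r^{p/2}-b\eta^\gamma,\qquad r>0 .
\]
\end{defn}

The model case is $H(r)=r^p$. It is also assumed in \cite{BBL} that $H$ is locally Lipschitz on $(0,\infty)$, which we shall not use, and that
\begin{equation}\label{growth}
H(r)\le g_H\,(r^{\kappa_\infty}+r^{\kappa_0}),\qquad r>0,\quad 0<\kappa_\infty\le\kappa_0,
\end{equation}
which will serve only to express one bound as a power of $t$. As in \cite{BBL}, each theorem has a comparison principle for \eqref{HJ} among its hypotheses.

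\begin{defn}\label{comp}
Let $v_1$ be an upper semicontinuous viscosity subsolution and $v_2$ a lower semicontinuous viscosity supersolution of the equation in \eqref{HJ}, both defined on $\Qb$, with $v_1(\cdot,0)\le v_2(\cdot,0)$. The \textbf{comparison principle in $C_b$} asserts that $v_1\le v_2$ whenever both are bounded and continuous. The \textbf{discontinuous comparison principle} asserts that $v_1\le v_2$ whenever $v_2$ is bounded below.
\end{defn}

Sections~\ref{sec4} and~\ref{sec5} treat bounded data, and Section~\ref{sec6} unbounded data. Appendix~\ref{apA} shows that \eqref{HJV} has solutions. Appendix~\ref{apB}, on which nothing else depends, recovers the estimates of \cite{BBL} for $\partial_t v_\eps$.

\section{\textbf{Notation}}\label{sec2}

We write $B_R(x)$ for the open ball of radius $R$ centred at $x$, and
\[
P_\eps=\partial_t-\eps\Delta,\qquad h(r)=\frac{H(r)}{r},\qquad H^*(r)=\max_{[0,r]}H,\qquad \langle x\rangle=(1+|x|^2)^{1/2}.
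\]
Note that $|\nabla\langle x\rangle|\le1$ and $\Delta\langle x\rangle\le N$.

A \emph{solution} of \eqref{HJV} is a function $v\in C(\Qb)$ with $\nabla v\in C(Q)$ that satisfies the equation in the sense of distributions. This includes the classical solutions considered in \cite{BBL}. We may always compute as if $v$ were classical. Indeed, mollification approximates the continuous functions $v$, $\nabla v$ and $P_\eps v$ locally uniformly in $Q$. So the chain rule remains valid, and so do the usual relations between these three functions at a maximum point: make the maximum strict by subtracting the fourth power of the distance to that point, and pass to the limit along nearby maximum points.

We use two standard facts about viscosity solutions; see \cite{Ba94} and \cite[Section~6]{CIL}. First, a viscosity solution satisfies the equation wherever it is differentiable. Second, let $u_\eps$ solve the equation in \eqref{HJV} and stay locally bounded on $\Qb$ as $\eps\to0$. Then the half-relaxed limits of Barles and Perthame \cite{BP},
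\[
\overline u(z)=\limsup_{\eps\to0,\ z'\to z}u_\eps(z'),\qquad \underline u(z)=\liminf_{\eps\to0,\ z'\to z}u_\eps(z'),
\]
are respectively a subsolution and a supersolution of the equation in \eqref{HJ}, and $u_\eps$ converges locally uniformly if they coincide. In particular, a locally uniform limit along a sequence $\eps\to0$ is a viscosity solution.

\section{\textbf{Results}}

Given $M\ge0$, set
\[
A=\frac{M}{a\min\{p,1\}},\qquad K(t)=\Bigl(\frac{A}{t}\Bigr)^{1/p}.
\]

\begin{thm}\label{bounded}
Assume \eqref{H1}, the $p$-condition, and the comparison principle in $C_b$. Let $\varphi\in C_b(\R^N)$ and $M=\sup\varphi-\inf\varphi$. Then \eqref{HJ} has a unique viscosity solution $v\in C_b(\Qb)$, and any family of bounded solutions $v_\eps$ of \eqref{HJV} converges to $v$ as $\eps\to0$, uniformly on compact subsets of $\Qb$. The function $v$ belongs to $W^{1,\infty}_{loc}(Q)$. At each of its points of differentiability, and hence a.e.\ in $Q$, it satisfies the equation in \eqref{HJ} and
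\begin{equation}\label{vest}
|\nabla v(x,t)|\le K(t),\qquad 0\ge\partial_t v(x,t)\ge-H^*(K(t)).
\end{equation}
If \eqref{growth} holds, then at these points
\begin{equation}\label{vdt}
0\ge\partial_t v(x,t)\ge-L\,t^{-\mu},\qquad L=g_H\bigl(A^{\kappa_0/p}+A^{\kappa_\infty/p}\bigr),
\end{equation}
where $\mu=\kappa_0/p$ for $t\le1$ and $\mu=\kappa_\infty/p$ for $t>1$.
\end{thm}

\begin{thm}\label{general}
Assume \eqref{H1}, the $p$-condition with $p>1$, and the discontinuous comparison principle. Let $0\le\varphi\in C(\R^N)$. Then \eqref{HJ} has a unique continuous viscosity solution $v$ that is bounded below, and any family of nonnegative solutions $v_\eps$ of \eqref{HJV} converges to $v$ as $\eps\to0$, uniformly on compact subsets of $\Qb$. The function $v$ belongs to $W^{1,\infty}_{loc}(Q)$, and a.e.\ in $Q$ it satisfies the equation in \eqref{HJ} and
\begin{equation}\label{vuniv}
at\,|\nabla v|^p\le v,\qquad \partial_t v\le0 .
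\end{equation}
If $\varphi$ is bounded, then \eqref{vest} holds with $M=\|\varphi\|_\infty$, and so does \eqref{vdt} under \eqref{growth}.
\end{thm}

\begin{rem}
These are Theorems~3.1 and~3.2 of \cite{BBL}. The gradient bound stated there is $\lambda_p(\|\varphi\|_\infty/at)^{1/p}$, with $\lambda_p=1$ for $p>1$ and $\lambda_p=(2/p)^{1/p}$ for $p<1$, and the constant $L$ there has $2\lambda_p^p\|\varphi\|_\infty/a$ in place of $A$. We have $M\le\|\varphi\|_\infty$ when $\varphi\ge0$, and $M\le2\|\varphi\|_\infty$ always. So our bounds imply those of \cite{BBL}, except for the gradient bound when $p>1$ and $\varphi$ changes sign.

In that case the bound of \cite{BBL}, whose proof takes $\varphi\ge0$, has to be read with $M$ in place of $\|\varphi\|_\infty$. To see this, take $N=1$, $H(r)=r^2$, $a=1$ and $\varphi(x)=\min\{x^2-1,1\}$. The Hopf-Lax formula gives
\[
v(x,t)=\min\Bigl\{\frac{x^2}{1+4t}-1,\,1\Bigr\},\qquad \|\partial_xv(\cdot,t)\|_\infty^2=\frac{8}{1+4t}.
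\]
The last quantity exceeds $\|\varphi\|_\infty/t$ for $t>1/4$, and is asymptotic to $M/t$.
\end{rem}

\section{\textbf{The viscous Hamilton-Jacobi equation}}\label{sec4}

The $p$-condition is used only through the following monotonicity property of $h$.

\begin{lem}\label{mono}
If $r,s>0$ and $r^{p-1}\ge s^{p-1}$, then
\begin{equation}\label{hmono}
h(r)-h(s)\ge\frac{a}{|p-1|}\,\bigl(r^{p-1}-s^{p-1}\bigr).
\end{equation}
In particular, $H(r)\ge ar^p/|p-1|$.
\end{lem}

\begin{proof}
By Definition~\ref{pcond}, $\sgn(p-1)\frac{d}{d\rho}\bigl(\Phi_\eta(\rho^2)/\rho\bigr)\ge a\rho^{p-2}-b\eta^\gamma\rho^{-2}$. Integrate over the interval between $s$ and $r$ and let $\eta\to0$. For the last assertion, use $h(s)\ge0$ and let $s^{p-1}\to0$.
\end{proof}

The main estimate holds for every bounded solution, whatever its initial value.

\begin{prop}\label{gradient}
Let $v$ be a solution of \eqref{HJV} with $0\le v\le M$. Then $|\nabla v(x,t)|\le K(t)$ in $Q$. If $p>1$, then moreover $at\,|\nabla v|^p\le v$ in $Q$.
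\end{prop}

Estimates of this kind go back to Lions \cite{Li85}. For $H(r)=r^p$ they are due to Benachour and Lauren\c{c}ot \cite{BL99} when $p>1$, and to Gilding, Guedda and Kersner \cite{GGK} when $p<1$; Bidaut-V\'eron \cite{BV} removed the boundedness assumption when $p>1$. Camilli, Goffi and Mendico \cite{CGM} obtain a bound of order $t^{-1/p}$ for superlinear Hamiltonians by the adjoint method, which also differentiates the equation. For $\eps=0$, regularizing effects are proved by viscosity methods in \cite{Ba90,BC}.

We deduce the proposition from the next lemma by a change of unknown. This strategy is that of \cite{Ba91}; see also \cite{IL} for two-point arguments. The test function is the one in the parabolic part of \cite{Ba17}, without its cut-off factor. The theorems of \cite{Ba17} need a locally Lipschitz nonlinearity with controlled derivatives, and their constants are not explicit. In our setting continuity is enough and the time dependence can be chosen exactly.

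\begin{lem}\label{twopoint}
Let $I$ be a compact interval, $c>0$, and let $G\in C(I\times[0,\infty))$ satisfy
\begin{equation}\label{Gmono}
G(\alpha,r)-G(\beta,r)\ge c\,r^p(\alpha-\beta)\qquad\text{for }\alpha>\beta,\ r>0.
\end{equation}
If $U:\Qb\to I$ is a solution of $P_\eps U+G(U,|\nabla U|)=0$, then $|\nabla U|\le(pct)^{-1/p}$ in $Q$.
\end{lem}

\begin{proof}
Fix $\theta>0$. Let $\ell(t)=(pc(t+\tau))^{-1/p}$, with $\tau>0$ so small that $\theta\ell(0)\ge|I|$. Then $\ell'=-c\ell^{p+1}$. We claim that
\begin{equation}\label{claim}
U(x,t)-U(y,t)\le\ell(t)\,(|x-y|+\theta)\qquad\text{for all }x,y,t.
\end{equation}
Since $\ell(t)\le(pct)^{-1/p}$, the lemma then follows by letting $\theta\to0$.

Suppose that \eqref{claim} fails at some time $T$. Then there is $m>0$ such that, for all small $\delta>0$, the function
\[
\Psi(x,y,t)=U(x,t)-U(y,t)-\ell(t)(|x-y|+\theta)-\delta\langle x\rangle
\]
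attains on $\R^{2N}\times[0,T]$ a maximum which is at least $m$. At a maximum point we have $x\ne y$, and $t>0$ by the choice of $\tau$. Write $\alpha=U(x,t)$, $\beta=U(y,t)$, $\ell=\ell(t)$ and $r=|\nabla U(x,t)|$. From $\nabla_x\Psi=\nabla_y\Psi=0$ we get
\[
|\nabla U(y,t)|=\ell,\qquad |r-\ell|\le\delta .
\]
Moreover $\partial_t\Psi\ge0$ and $\sum_i(\partial_{x_i}+\partial_{y_i})^2\Psi\le0$, and the operators $\partial_{x_i}+\partial_{y_i}$ annihilate $|x-y|$. Hence
\[
P_\eps U(x,t)-P_\eps U(y,t)\ge-c\ell^{p+1}(|x-y|+\theta)-\eps N\delta\ge-c\ell^p(\alpha-\beta-m)-\eps N\delta,
\]
where the last step uses $\Psi\ge m$. By the equation and \eqref{Gmono}, the left-hand side is
\[
G(\beta,\ell)-G(\alpha,r)\le G(\alpha,\ell)-G(\alpha,r)-c\ell^p(\alpha-\beta).
\]
Therefore
\[
c\,m\,\ell(T)^p\le G(\alpha,\ell)-G(\alpha,r)+\eps N\delta .
\]
As $G$ is uniformly continuous on $I\times[0,\ell(0)+1]$, the right-hand side tends to $0$ with $\delta$. This is a contradiction.
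\end{proof}

\begin{proof}[Proof of Proposition~\ref{gradient}]
Replacing $v$ by $v+\sigma$ and $M$ by $M+2\sigma$, and letting $\sigma\to0$ at the end, we may assume that $v$ takes its values in a compact subinterval of $(0,M)$. Write $v=f(U)$ with $f'>0$. Then $P_\eps U+G(U,|\nabla U|)=0$, where
\[
G(\alpha,r)=\frac{H(rf'(\alpha))}{f'(\alpha)}-\eps r^2\,\frac{f''(\alpha)}{f'(\alpha)} .
\]
The first term is $r\,h(rf'(\alpha))$. So, by \eqref{hmono}, condition \eqref{Gmono} holds as soon as
\begin{equation}\label{fcond}
\frac{f''}{f'}\ \text{ is nonincreasing}\qquad\text{and}\qquad\frac{a}{|p-1|}\,\bigl((f')^{p-1}\bigr)'\ge c .
\end{equation}

If $p>1$, take $f(\alpha)=\bigl(\frac{p-1}{p}\alpha\bigr)^{p/(p-1)}$ for $\alpha>0$, as in \cite{BL99,BBL}. Then $f'=f^{1/p}$, $(f')^{p-1}=\frac{p-1}{p}\alpha$ and $f''/f'=1/((p-1)\alpha)$. Thus \eqref{fcond} holds with $c=a/p$, and Lemma~\ref{twopoint} gives
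\[
|\nabla v|=v^{1/p}|\nabla U|\le\Bigl(\frac{v}{at}\Bigr)^{1/p}\le K(t).
\]

If $p<1$, take $f(\alpha)=M-e^{-\alpha}$. Then $f''/f'=-1$, and $((f')^{p-1})'=(1-p)(M-f)^{p-1}\ge(1-p)M^{p-1}$ where $f>0$. Thus \eqref{fcond} holds with $c=aM^{p-1}$, and
\[
|\nabla v|=(M-v)|\nabla U|\le M\,(paM^{p-1}t)^{-1/p}=K(t).\qedhere
\]
\end{proof}

The behaviour in time is controlled by a classical barrier argument.

\begin{lem}\label{cones}
Let $v$ be a solution of \eqref{HJV}, and let $x\in\R^N$, $m\in\R$, $k\ge0$ and $0\le s<t$.
\begin{enumerate}
\item[(i)] If $v$ is bounded above and $v(y,s)\le m+k|y-x|$ for all $y$, then
\[
v(x,t)\le m+2k\sqrt{N\eps(t-s)} .
\]
\item[(ii)] If $v$ is bounded below and $v(y,s)\ge m-k|y-x|$ for all $y$, then
\[
v(x,t)\ge m-2k\sqrt{N\eps(t-s)}-H^*(k)(t-s).
\]
\end{enumerate}
In particular ($k=0$, $s=0$), a bounded solution satisfies $\inf\varphi\le v\le\sup\varphi$.
\end{lem}

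\begin{proof}
By continuity in $k$ we may assume $k>0$. Put $\rho=\sqrt{N\eps(t-s)}$ and $\chi(y)=k(|y-x|^2+\rho^2)^{1/2}$, so that $|\nabla\chi|\le k$ and $\Delta\chi\le Nk/\rho$.

For (ii), let $C>\eps Nk/\rho+H^*(k)$. The function $v(y,\tau)+\chi(y)+C(\tau-s)$ attains its minimum on $\R^N\times[s,t]$. At a minimum point with $\tau>s$ we would have
\[
0=P_\eps v+H(|\nabla v|)\le-C+\eps\Delta\chi+H(|\nabla\chi|)<0 .
\]
So the minimum is attained at $\tau=s$, and it is at least $m$. Hence $v(x,t)\ge m-k\rho-C(t-s)$, and (ii) follows on letting $C$ decrease to its lower bound. For (i), maximize $v(y,\tau)-\chi(y)-C(\tau-s)$ with $C>\eps Nk/\rho$, and use $H\ge0$.
\end{proof}

\section{\textbf{Proof of Theorem~\ref{bounded}}}\label{sec5}

Bounded solutions $v_\eps$ exist by Proposition~\ref{exist}; let $(v_\eps)$ be any such family. After adding a constant we have $\inf\varphi=0$, and then $0\le v_\eps\le M$ by Lemma~\ref{cones}. Proposition~\ref{gradient}, followed by Lemma~\ref{cones} with $m=v_\eps(x,s)$ and $k=K(s)$, gives for $0<s<t$
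\begin{equation}\label{interior}
\begin{aligned}
|v_\eps(x,s)-v_\eps(y,s)|&\le K(s)\,|x-y|,\\
|v_\eps(x,t)-v_\eps(x,s)|&\le2K(s)\sqrt{N\eps(t-s)}+H^*(K(s))\,(t-s).
\end{aligned}
\end{equation}

Next let $x_0\in\R^N$ and $\eta>0$. Choose $R>0$ such that $|\varphi-\varphi(x_0)|\le\eta$ on $B_{2R}(x_0)$. If $x\in B_R(x_0)$, then $|\varphi(y)-\varphi(x_0)|\le\eta+(M/R)|y-x|$ for all $y$. Lemma~\ref{cones} with $s=0$ therefore gives
\begin{equation}\label{initial}
|v_\eps(x,t)-\varphi(x_0)|\le\eta+C(\sqrt t+t),\qquad x\in B_R(x_0),\ t\ge0,
\end{equation}
with $C$ independent of $\eps$.

By \eqref{interior} and \eqref{initial}, the family $(v_\eps)$ is equicontinuous at every point of $\Qb$. By the Arzel\`a-Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which $v_\eps$ converges locally uniformly on $\Qb$. The limit is a bounded continuous viscosity solution of \eqref{HJ}. The comparison principle in $C_b$ allows only one such solution $v$, so the whole family converges to it.

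Letting $\eps\to0$ in \eqref{interior} shows that $v\in W^{1,\infty}_{loc}(Q)$, so $v$ is differentiable a.e.\ by Rademacher's theorem. At a point of differentiability, $|\nabla v|\le K(t)$ and $\partial_t v=-H(|\nabla v|)$, which gives \eqref{vest}. Under \eqref{growth} we have $H^*(K(t))\le Lt^{-\mu}$, which gives \eqref{vdt}. \qed

\section{\textbf{Proof of Theorem~\ref{general}}}\label{sec6}

For unbounded solutions, Lemma~\ref{cones}\,(i) is replaced by a local bound. It comes from a barrier that blows up on a sphere, a device familiar from \cite{LL,BV}.

\begin{lem}\label{local}
Let $p>1$ and $R>0$. There is $C=C(N,p,a,R)$ such that every solution $v$ of \eqref{HJV} satisfies
\[
v(x,t)\le\sup_{B_R(x)}v(\cdot,s)+C\eps(t-s),\qquad x\in\R^N,\ 0\le s<t .
\]
\end{lem}

\begin{proof}
Put $q=1/(p-1)$, $d(y)=R^2-|y-x|^2$ and $\chi=d^{-q}-R^{-2q}$, so that $\chi\ge\chi(x)=0$ in $B_R(x)$. Near the boundary, $\Delta\chi=O(d^{-q-2})$, while $|\nabla\chi|^p$ is of exact order $d^{-q-1-p}$. By Lemma~\ref{mono}, $|\Delta\chi|\le H(|\nabla\chi|)$ outside a smaller concentric ball. Let $C$ exceed the maximum of $|\Delta\chi|$ on that ball. Since $\eps\le1$,
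\[
C\eps-\eps\Delta\chi+H(|\nabla\chi|)>0\quad\text{in }B_R(x).
\]
The function $v(y,\tau)-\chi(y)-C\eps(\tau-s)$ attains its maximum on $B_R(x)\times[s,t]$. By the last inequality and the equation, it can do so only at $\tau=s$.
\end{proof}

\emph{Convergence.} Nonnegative solutions of \eqref{HJV} exist by Proposition~\ref{exist}. More generally, let $u_\eps$ be any nonnegative solutions whose initial values $\varphi_\eps$ tend to $\varphi$ locally uniformly. Given $x_0$ and $\eta>0$, choose $R$ such that $|\varphi_\eps-\varphi(x_0)|\le\eta$ on $B_{2R}(x_0)$ for small $\eps$. Lemma~\ref{local}, and Lemma~\ref{cones}\,(ii) with $m=\varphi(x_0)-\eta$ and $k=\varphi(x_0)/R$, give
\begin{equation}\label{initial2}
|u_\eps(x,t)-\varphi(x_0)|\le\eta+C(\sqrt t+t),\qquad x\in B_R(x_0),\ t\ge0,
\end{equation}
with $C$ independent of $\eps$. Thus the half-relaxed limits $\overline u\ge\underline u\ge0$ are locally bounded, and both equal $\varphi$ at $t=0$. The discontinuous comparison principle gives $\overline u\le\underline u$. So $u_\eps$ converges locally uniformly on $\Qb$ to a continuous viscosity solution $v\ge0$ of \eqref{HJ}. By the same principle, $v$ is the only continuous solution that is bounded below. In particular, it does not depend on the family $(u_\eps)$.

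\emph{Estimates.} We may therefore take for $u_\eps$ a bounded solution with initial value $\min\{\varphi,1/\eps\}$. Proposition~\ref{gradient} gives $at|\nabla u_\eps|^p\le u_\eps$. Hence $v(\cdot,t)$ is Lipschitz on each ball $B$, with constant at most $(\sup_Bv(\cdot,t)/at)^{1/p}$.

Fix $x$ and $0<s<t$, and put $m=u_\eps(x,s)$ and $k=(m/as)^{1/p}$. The slope of $u_\eps(\cdot,s)$ is at most $k$ wherever $u_\eps(\cdot,s)\le m$, so $u_\eps(y,s)\ge m-k|y-x|$ for all $y$. Apply Lemma~\ref{cones}\,(ii) and Lemma~\ref{local}, let $\eps\to0$, and then let $R\to0$. We obtain
\[
0\ge v(x,t)-v(x,s)\ge-H^*\bigl((v(x,s)/as)^{1/p}\bigr)\,(t-s).
\]
Thus $v\in W^{1,\infty}_{loc}(Q)$, and the equation and \eqref{vuniv} hold at its points of differentiability. If $\varphi$ is bounded, then $v\le\|\varphi\|_\infty$ by Lemma~\ref{cones}, and \eqref{vest} and \eqref{vdt} follow as in Section~\ref{sec5}. \qed

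\appendix

\section{Existence for the viscous equation}\label{apA}

\begin{prop}\label{exist}
Let $0\le\varphi\in C(\R^N)$, and suppose that $\varphi$ is bounded or that $p>1$. Then \eqref{HJV} has a solution with $0\le v\le\sup\varphi$.
\end{prop}

\begin{proof}
Fix $\eps$. We use two classical facts \cite[Chapters~IV and~V]{LSU}.
\begin{enumerate}
\item[(a)] If $F\in C_c^\infty(\R^N)$ and $\varphi\in C_b^\infty(\R^N)$, then $P_\eps v+F(\nabla v)=0$, $v(\cdot,0)=\varphi$ has a smooth solution, bounded with its derivatives on each strip $\R^N\times[0,T]$.
\item[(b)] If $v_n$ and $P_\eps v_n$ are locally bounded in $Q$, uniformly in $n$, then a subsequence of $(v_n,\nabla v_n)$ converges locally uniformly in $Q$.
\end{enumerate}

First let $\varphi\in C_b^\infty(\R^N)$. Choose $F_n\in C_c^\infty(\R^N)$ with $F_n(0)=0$ and $F_n(\xi)\to H(|\xi|)$ locally uniformly, and let $v_n$ be given by (a). The linear maximum principle gives $0\le v_n\le\sup\varphi$, $|\nabla v_n|\le\|\nabla\varphi\|_\infty$ and $|\partial_tv_n|\le\|\eps\Delta\varphi-F_n(\nabla\varphi)\|_\infty$. By (b), a subsequence converges to a solution of \eqref{HJV}.

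In general, choose $\varphi_n\in C_b^\infty(\R^N)$ with $0\le\varphi_n\le\sup\varphi$ and $\varphi_n\to\varphi$ locally uniformly, and let $v_n$ be the bounded solutions just constructed. The proof of \eqref{initial}, or of \eqref{initial2} if $\varphi$ is unbounded, uses only the barrier lemmas and applies to $v_n$ for large $n$. So the $v_n$ are locally uniformly bounded. By Proposition~\ref{gradient}, so are $\nabla v_n$ and $P_\eps v_n$ in $Q$. By (b), a subsequence converges to a solution of the equation in $Q$. The limit inherits \eqref{initial} or \eqref{initial2}, and hence attains the initial value $\varphi$ continuously.
\end{proof}

If $H$ is locally H\"older continuous, interior Schauder estimates show that these solutions are classical.

\section{The time derivative of the viscous solution}\label{apB}

Together with Proposition~\ref{gradient}, the next result contains all the estimates of \cite[Proposition~4.3]{BBL}. Those on the time derivative extend bounds of Gilding \cite{Gi}. We apply the continuous dependence argument of Cockburn, Gripenberg and Londen \cite{CGL} to two time rescalings of the same solution.

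\begin{prop}
Let $v$ be a solution of \eqref{HJV} with $0\le v\le M$. Then $v$ is locally Lipschitz in $Q$ and, wherever $\partial_tv$ exists,
\[
-H^*(K(t/2))-K(t/2)\sqrt{N\eps/t}\le\partial_tv(x,t)\le K(t/2)\sqrt{N\eps/t}.
\]
\end{prop}

\begin{proof}
Fix $t>0$, and put $k=K(t/2)$ and $w(x,\tau)=v(x,t/2+\tau)$, so that $|\nabla w|\le k$. For $\alpha,\beta,\theta>0$ let
\[
C>\frac{\eps N}{\theta}(\sqrt\alpha-\sqrt\beta)^2+(\beta-\alpha)_+H^*(k),
\]
and maximize over $\R^{2N}\times[0,1]$ the function
\[
\Psi(x,y,\tau)=w(x,\alpha\tau)-w(y,\beta\tau)-\frac{|x-y|^2}{2\theta}-C\tau-\delta\langle x\rangle .
\]
At a maximum point with $\tau>0$ we have $\partial_\tau\Psi\ge0$ and $\sum_i(\sqrt\alpha\,\partial_{x_i}+\sqrt\beta\,\partial_{y_i})^2\Psi\le0$. With the equation, this gives
\[
C\le\frac{\eps N}{\theta}(\sqrt\alpha-\sqrt\beta)^2+\eps\alpha N\delta+\beta H(|\nabla w(y,\beta\tau)|)-\alpha H(|\nabla w(x,\alpha\tau)|).
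\]
The two gradients have length at most $k$ and differ by at most $\delta$, so this is impossible for small $\delta$. The maximum is therefore attained at $\tau=0$, where $\Psi\le k^2\theta/2$. Take $x=y$ and $\tau=1$, let $\delta\to0$, let $C$ decrease to its lower bound, and optimize in $\theta$. The result is
\[
w(x,\alpha)-w(x,\beta)\le k\sqrt{2N\eps}\,\bigl|\sqrt\alpha-\sqrt\beta\bigr|+(\beta-\alpha)_+H^*(k).
\]
This proves the local Lipschitz continuity in time. The two bounds follow by taking $\beta=t/2$ and letting $\alpha\to t/2$ from either side.
\end{proof}

\end{document}
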